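\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\cX}{\mathcal X}
\newcommand{\cE}{\mathcal E}

\title{\bf Completeness, Masses and Duality for the Stationary Solitons of Non-Abelian Affine Toda Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the masses of the stationary solitons of the non-abelian affine Toda theories, for every integral gradation of a twisted or untwisted affine algebra and every semisimple vacuum. No ansatz is made: we prove that any exponentially localised solution which is static, or rotates uniformly in internal space, is a rational dressing of the vacuum. Its mass is $\kappa\sum_{\alpha\in S}(m_\alpha^2-\omega_\alpha^2)^{1/2}/\alpha^2$, where $m_\alpha$ are the particle masses, $\omega_\alpha$ the frequencies, and $S$ a set of \emph{distinct} roots obeying a neutrality condition. Conversely, we construct a soliton for every neutral massive particle, and a family of solitons for every charged particle--antiparticle pair. When all the roots are massive and the frequencies lie below threshold, we classify all the stationary solitons, both complex and unitary.
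\end{abstract}

\section{Introduction}

In a relativistic field theory the masses of the particles follow from the linearised equations, whereas those of the solitons depend on the full non-linear dynamics. The affine Toda theories are one of the few families where both can be computed. In the abelian ones the two spectra are related by the exchange of roots and coroots, like those of gauge bosons and monopoles in four dimensions.

In this paper we show that this relation extends to all the non-abelian affine Toda theories with a semisimple vacuum, and that it accounts for the mass of every stationary soliton. The main result is
\begin{equation}
M=\kappa\sum_{\alpha\in S}\frac{\sqrt{m_\alpha^2-\omega_\alpha^2}}{\alpha^2}.
\label{main}
\end{equation}
Here $\kappa$ is the coupling constant, $m_\alpha$ is the mass of the particle attached to the root $\alpha$, and $\omega_\alpha$ is the frequency at which that mode rotates, which is zero for a static solution. The set $S$ is invariant under the automorphism that defines the gradation, it is neutral in a sense given below, and no root occurs in it twice.

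Earlier work on these masses falls into three groups. For the abelian models they were found with Hirota's method and with vertex operators \cite{hol,acfgz,otu,ko}; static superpositions of solitons appear in \cite{acfgz}. For the non-abelian equations of Leznov and Saveliev \cite{ls}, Underwood computed the energy of the vertex operator solutions of the models attached to classes of the Weyl group \cite{und}. Ferreira, Miramontes and S\'anchez Guill\'en \cite{fms} treated an arbitrary integral gradation of an untwisted algebra. They found $M=\kappa N'_{\max}m/(l\psi^2)$, where $l$ is the grade of the vacuum generators, $\psi$ is the highest root, and $N'_{\max}$ is the degree of a $\tau$-function. They left this integer undetermined, asked which models exhibit particle--soliton duality, and noticed puzzling solutions with $N'_{\max}=0$. The third group concerns particular families. These include the homogeneous and symmetric space sine-Gordon theories \cite{fghm,fm,hm}, the dyonic models of \cite{ggsz}, and the matrix equations of \cite{nr}. Particle spectra for other classes of the Weyl group have been computed recently by Luu \cite{luu}. The soliton masses in these works belong to solutions produced by a chosen construction. We know of no earlier result that gives the mass of an arbitrary stationary soliton of a general model.

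In section~\ref{s:models} we define the models and their solitons. In section~\ref{s:dress} we attach a dressing transformation to each decaying solution of the linearised equations. The method is the Riemann--Hilbert dressing of \cite{zs,mik}, but with poles of higher order, which are needed when several roots share a pole. Counting parameters then shows that all the solitons are obtained.

Section~\ref{s:trans} decides which of these solutions return to a vacuum, and section~\ref{s:mass} proves (\ref{main}). That the energy is a surface term is well known \cite{otu,acfgz,fms,bj}. The new step is a bound on the orders of the poles, which forbids repeated roots. It was suggested by the geometry of the affine Springer fibres studied in \cite{gkm,ba}, although we use no result about them.

In section~\ref{s:spectrum} we go in the opposite direction and construct solitons from sets of roots. This answers the duality question of \cite{fms} for semisimple vacua, and gives a complete classification when there is a mass gap. Section~\ref{s:examples} contains examples, and section~\ref{s:concl} describes what remains open. The standard facts that we use are stated in appendix~\ref{a:rh}, and appendix~\ref{a:roots} proves a property of root systems.

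\section{The models and their fundamental particles}
\label{s:models}

Let $\fg$ be a complex semisimple Lie algebra and $G$ its simply connected group, realised as a closed group of matrices of determinant one. Let $\sigma$ be an automorphism, inner or outer, with $\sigma^N=1$. We put $\epsilon=e^{2\pi i/N}$, write $\fg_j$ for the eigenspace with eigenvalue $\epsilon^j$, and write $G_0$ for the subgroup fixed by $\sigma$. The symbol $\Tr$ denotes an invariant symmetric form, preserved by $\sigma$ and positive definite on the real span of the coroots.

A model is specified by two \emph{commuting semisimple} elements $E_\pm\in\fg_{\pm1}$. With $x_\pm=x\pm t$, the field $b\in G_0$ satisfies
\begin{equation}
\partial_+J=[E_-,\,bE_+b^{-1}],\qquad J=\partial_-b\,b^{-1}.
\label{eom}
\end{equation}
Its energy $\cE$ and momentum $P$ are given by
\begin{equation}
\cE\pm P=\kappa\int dx\,\Big(V-\tfrac12\Tr j_\mp^2\Big),\qquad
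V=\Tr\big(E_-(bE_+b^{-1}-E_+)\big),
\label{energy}
\end{equation}
where $j_\pm=b^{-1}\partial_\pm b$ and $\kappa>0$.

The generalised affine Toda models of \cite{fms} whose generators $E_{\pm l}$ lie in a Heisenberg subalgebra are of this form. For $l=1$ one takes $N=N_{\bf s}$ and $\sigma=\exp(2\pi i\ad H_{\bf s}/N_{\bf s})$, in the notation of that paper. For $l>1$ one passes to the reductive subalgebra $\sum_j\fg_{jl}$, graded by $j$ modulo $N_{\bf s}/\gcd(l,N_{\bf s})$, and discards its centre, which carries only decoupled free fields. Outer automorphisms give the twisted models.

Let $\Omega\in\fg_0$ be semisimple and commute with $E_\pm$, and suppose that $\ad\Omega$ has imaginary eigenvalues. A solution is \emph{stationary} if
\begin{equation}
b(x,t)=e^{t\Omega}\,b(x)\,e^{-t\Omega}.
\label{stat}
\end{equation}
Static solutions have $\Omega=0$, and moving ones are obtained by a boost. Equation (\ref{eom}) becomes
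\begin{equation}
b'=2Jb+[\Omega,b],\qquad J'=2[E_-,bE_+b^{-1}]-[\Omega,J].
\label{ode}
\end{equation}
By a \emph{soliton} we mean a smooth stationary solution $b\not\equiv1$ with $b(-\infty)=1$ and $j_\pm(x,0)=O(e^{-\delta|x|})$ for some $\delta>0$. The value at $-\infty$ is only a normalisation, since another limit can be absorbed into $E_+$.

A soliton has a limit $b_\infty$ at $+\infty$, which it approaches exponentially. There $\partial_tb=[\Omega,b]$ and $J$ tend to zero. Since $J'$ has a limit by (\ref{ode}), that limit vanishes too. Hence
\begin{equation}
[\Omega,b_\infty]=0,\qquad [E_-,b_\infty E_+b_\infty^{-1}]=0 .
\label{binf}
\end{equation}

Let $K$ be the centraliser of $E_+$, $E_-$ and $\Omega$ in $G$. It is connected and reductive. We denote its Lie algebra by $\fk$ and the centre of $\fk$ by $\fz$. Choose a $\sigma$-stable Cartan subalgebra $\fh$ of $\fk$, which exists by \cite{bm}. It is a Cartan subalgebra of $\fg$ containing $E_\pm$ and $\Omega$, and in general it does not lie in $\fg_0$. Let $\Delta$ be its set of roots, $\fg^\alpha$ the root spaces, and $\alpha^\vee\in\fh$ the coroots, so that $\Tr(H\alpha^\vee)=2\alpha(H)/\alpha^2$. We define
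\begin{equation}
m_\alpha^2=-4\,\alpha(E_+)\,\alpha(E_-),\qquad \alpha(\Omega)=i\omega_\alpha,\qquad
k_\alpha^2=m_\alpha^2-\omega_\alpha^2 .
\label{masses}
\end{equation}
These numbers are constant on the orbits of $\sigma$ in $\Delta$. Because $(\sigma\alpha)(E_+)=\epsilon^{-1}\alpha(E_+)$, an orbit with $m_\alpha\neq0$ has exactly $N$ elements. It contributes one dimension to $\fg_0$, which describes a particle of mass $m_\alpha$.

Let $R$ be the set of roots with $k_\alpha^2\notin(-\infty,0]$, and choose $\re k_\alpha>0$ for $\alpha\in R$. If the $m_\alpha^2$ are real, $R$ consists of the roots with $\omega_\alpha^2<m_\alpha^2$.

We now put $b=e^\phi$ and linearise (\ref{ode}), regarding it for a moment as a system on all of $\fg\oplus\fg$. The linear operator is nilpotent on $\fh\oplus\fh$, and on $\fg^\alpha\oplus\fg^\alpha$ it is
\begin{equation}
\begin{pmatrix} i\omega_\alpha&2\\ m_\alpha^2/2&-i\omega_\alpha\end{pmatrix},
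\end{equation}
with eigenvalues $\pm k_\alpha$. Taking the part fixed by $\sigma$, we find that the linearised solutions which decay at $-\infty$ are $\phi=\sum_{\alpha\in R}e^{k_\alpha x}\phi^\alpha$, where $\sum\phi^\alpha$ is any element of
\begin{equation}
\cX=\fg_0\cap\bigoplus_{\alpha\in R}\fg^\alpha,\qquad \dim\cX=|R|/N .
\label{cX}
\end{equation}

\section{The dressing transformations}
\label{s:dress}

Equation (\ref{eom}) is the compatibility condition of
\begin{equation}
\partial_+\Psi=\lambda\,bE_+b^{-1}\Psi,\qquad \partial_-\Psi=(J-\lambda^{-1}E_-)\Psi .
\label{lax}
\end{equation}
For $b=1$ a solution is $\Psi_0=\exp(\lambda x_+E_+-\lambda^{-1}x_-E_-)=e^{t\Omega}e^{xA+t\Gamma}$, where
\begin{equation}
A(\lambda)=\lambda E_+-\lambda^{-1}E_-,\qquad
\Gamma(\lambda)=\lambda E_+-\Omega+\lambda^{-1}E_- .
\end{equation}
If $\alpha(\Gamma(z))=0$, then $\alpha(A(z))^2=k_\alpha^2$. For each $\alpha\in R$ there is exactly one such point $z_\alpha$ with $\alpha(A(z_\alpha))=+k_\alpha$, and it satisfies
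\begin{equation}
2z_\alpha\,\alpha(E_+)=k_\alpha+i\omega_\alpha,\qquad
-2z_\alpha^{-1}\alpha(E_-)=k_\alpha-i\omega_\alpha .
\label{poles}
\end{equation}
We call $z_\alpha$ the pole of $\alpha$, and denote the set of poles by $Z$. The roots whose pole is $z$ form the set
\begin{equation}
R_z=\{\alpha\in\Delta:\ \alpha(\Gamma(z))=0,\ \re\alpha(A(z))>0\},\qquad \sigma R_z=R_{\epsilon z}.
\end{equation}
The root spaces of $\pm R_z$ therefore span nilpotent subalgebras $\fu_z^\pm$. Their groups $U_z^\pm$ are normalised by $K$.

We surround the points of $Z$ by small disjoint discs $D_z$, not containing $0$, such that $\re\alpha(A)\geq\delta_0>0$ on $D_z$ for $\alpha\in R_z$. The discs may be shrunk whenever this is convenient. Near $z$ we write $\xi=\lambda-z$. A function is called \emph{regular} at $z$ if it is holomorphic there with values in $G$, and the letter $h$ always stands for some such function.

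Take $X\in\cX$, with components $X^\alpha\in\fg^\alpha$, and put $X_z=\sum_{\alpha\in R_z}X^\alpha$. Since $\lambda\,\partial_\lambda\Gamma=A$, the function $\gamma(\Gamma(\lambda))$ has a \emph{simple} zero at $z$ whenever $\gamma$ is a non-empty sum of roots of $R_z$. In particular $\ad\Gamma(\lambda)$ is invertible on $\fu_z^+$ in the punctured disc. Solving step by step along the lower central series, we find a unique $n_z(\lambda)\in U_z^+$ with
\begin{equation}
n_z\,\Gamma\,n_z^{-1}=\Gamma+X_z .
\label{nz}
\end{equation}
If $v$ is a vector of weight $\nu$ in a finite-dimensional representation, then $(\Gamma+X_z)n_zv=\nu(\Gamma)\,n_zv$. Solving this equation weight by weight gives the finite sum
\begin{equation}
n_zv=\sum_{p\geq0}(-1)^p\sum_{\beta_1,\dots,\beta_p\in R_z}
\frac{X^{\beta_p}\cdots X^{\beta_1}\,v}{\prod_{j=1}^p(\beta_1+\dots+\beta_j)(\Gamma(\lambda))}.
\label{series}
\end{equation}
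Elements of this kind, and this expansion, are familiar in representation theory \cite{kos79,bkk}. A non-zero term with $p$ factors has a pole of order $p$ at $z$.

We define $\Theta(x,\lambda)$ as the $G$-valued rational function of $\lambda$, regular outside $Z$ (including at $\infty$), such that
\begin{equation}
\Theta(x,0)=1,\qquad \Theta=h\,g_z\ \text{ near each }z\in Z,\qquad g_z=e^{xA}n_ze^{-xA}.
\label{rh}
\end{equation}
For bounded $X$, $\re x\leq0$ and bounded $\operatorname{Im}x$, we have $g_z-1=O(|X|e^{\delta_0\re x})$ on the circles $\partial D_z$. By appendix~\ref{a:rh}, $\Theta$ exists when this quantity is small, and $\Theta-1$ obeys the same estimate near $\lambda=0$ and $\lambda=\infty$. Moreover, $\Theta$ continues meromorphically to all complex $x$.

Uniqueness in (\ref{nz}) gives $\sigma(n_z(\lambda))=n_{\epsilon z}(\epsilon\lambda)$, and uniqueness in (\ref{rh}) then gives $\sigma(\Theta(x,\lambda))=\Theta(x,\epsilon\lambda)$. Therefore
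\begin{equation}
b_X(x)=\Theta(x,\infty)\in G_0 .
\end{equation}

To see that $b_X$ is a solution, extend $\Theta$ in time as in (\ref{stat}) and put $\Psi=\Theta\Psi_0$. Near $z$, equations (\ref{nz}) and (\ref{rh}) give
\begin{equation}
\Psi=e^{t\Omega}\,h\,e^{xA}\,e^{t(\Gamma+X_z)}\;n_z .
\end{equation}
The only singular factor is independent of $x$ and $t$. So the rational functions $\partial_\pm\Psi\,\Psi^{-1}$ have no poles in $Z$, and they are fixed by their behaviour at $0$ and $\infty$:
\begin{align}
\partial_+\Theta\,\Theta^{-1}+\lambda\,\Theta E_+\Theta^{-1}&=\lambda\,bE_+b^{-1},\label{th1}\\
\partial_-\Theta\,\Theta^{-1}-\lambda^{-1}\Theta E_-\Theta^{-1}&=J-\lambda^{-1}E_- ,\label{th2}
\end{align}
with $b=b_X$. These are the equations (\ref{lax}), so $b_X$ solves (\ref{ode}). If we write $\Theta=1+\lambda\theta+O(\lambda^2)$, then (\ref{th2}) also gives
\begin{equation}
J=[E_-,\theta].
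\label{Jtheta}
\end{equation}

\subsection{Completeness}
\label{s:complete}

To first order in $X$, the functions $\Theta$ and $g_z$ have the same principal part at $z$. Hence
\begin{equation}
\Theta=1-\sum_{\alpha\in R}\frac{\lambda}{\lambda-z_\alpha}\frac{e^{k_\alpha x}}{k_\alpha}X^\alpha+O(X^2),\qquad
b_X=1-\sum_{\alpha\in R}\frac{e^{k_\alpha x}}{k_\alpha}X^\alpha+O(X^2).
\label{first}
\end{equation}
By (\ref{cX}), every decaying linearised solution appears here exactly once.

Write (\ref{ode}) in the coordinates $y=(\log b,J)$ as $y'=Ly+F(y)$, with $F(y)=O(y^2)$. Let $\pi$ be the spectral projector of $L$ for the eigenvalues with positive real part. Fix $0<\delta<\delta_0$, and put $\|y\|=\sup_{x\leq0}e^{-\delta x}|y(x)|$. Since $e^{sL}(1-\pi)$ grows at most polynomially for $s\geq0$, a solution of small norm satisfies
\begin{equation}
y(x)=e^{xL}\pi y(0)-\int_x^0e^{(x-s)L}\pi F(y(s))\,ds+\int_{-\infty}^xe^{(x-s)L}(1-\pi)F(y(s))\,ds .
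\end{equation}
On a small ball, the two integrals define a map with Lipschitz constant less than one. So two solutions of small norm coincide if they have the same $\pi y(0)$.

The solution $y_X$ given by $b_X$ has norm $O(|X|)$, by (\ref{Jtheta}) and the estimate for $\Theta$. By (\ref{first}), the map $X\mapsto\pi y_X(0)$ from $\cX$ to the image of $\pi$ is invertible near $0$. Now let $y$ be any solution which decays exponentially at $-\infty$, and take $\delta$ below its rate of decay. For large $a$ the translate $y(x-a)$ has arbitrarily small norm, so it equals $y_X$ for a unique small $X$. Both are analytic in $x$, and we conclude:

\medskip\noindent
\emph{Every solution of (\ref{ode}) for which $(b,J)$ tends exponentially to $(1,0)$ as $x\to-\infty$ is a translate of some $b_X$. One can take $X$ arbitrarily small, and $X\mapsto b_X$ is injective near $0$.}

\section{The transmission matrix}
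\label{s:trans}

We now look at the other end of the line. Suppose that $b=b_X$ is a soliton, and put $\tilde E_+=b_\infty E_+b_\infty^{-1}$. By (\ref{binf}), the triple $(\tilde E_+,E_-,-\Omega)$ satisfies the assumptions of section~\ref{s:models}. The field $b(-x,-t)b_\infty^{-1}$ is a stationary solution for this triple, and section~\ref{s:complete} applies to it. Changing the signs of $x$, $t$ and $\lambda$ in its wave function, we get a second solution of the original system (\ref{lax}),
\begin{equation}
\Psi^+=\Theta^+\exp(\lambda x_+\tilde E_+-\lambda^{-1}x_-E_-).
\end{equation}
Here $\Theta^+$ is rational in $\lambda$, equals $1$ at $\lambda=0$, is meromorphic in $x$, and depends on $t$ as in (\ref{stat}).

The product $(\Psi^+)^{-1}\Psi$ is independent of $x$ and $t$. Put $c(x,\lambda)=(\Theta^+)^{-1}\Theta$ at $t=0$, and $\tilde A=\lambda\tilde E_+-\lambda^{-1}E_-$. For generic $x$ and $x'$,
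\begin{equation}
c(x,\lambda)=e^{(x-x')\tilde A}\,c(x',\lambda)\,e^{-(x-x')A}.
\end{equation}
Consider the block of $c$ which maps a joint eigenspace of $(E_+,E_-)$, with eigenvalues $e_\pm$, to a joint eigenspace of $(\tilde E_+,E_-)$, with eigenvalues $\tilde e_\pm$. Between $x'$ and $x$ it is multiplied by
\[
\exp\big[(x-x')\big(\lambda(\tilde e_+-e_+)-\lambda^{-1}(\tilde e_--e_-)\big)\big].
\]
The block is rational in $\lambda$ at both points, so it vanishes unless $\tilde e_\pm=e_\pm$.

It follows that $c$ is independent of $x$, that it commutes with $E_-$, and that $cE_+=\tilde E_+c$. Setting $\lambda=0$ gives $\tilde E_+=E_+$. Then $(\Psi^+)^{-1}\Psi=e^{t\Omega}c\,e^{-t\Omega}$, so $c$ also commutes with $\Omega$. Thus $c(\lambda)\in K$. We call $c$ the transmission matrix.

Changing the signs of $\Omega$ and $\lambda$ changes the signs of $\Gamma$ and $A$. So the poles of $\Theta^+$ also lie in $Z$, but its local factors take values in $U_z^-$. Inserting (\ref{rh}) into $\Theta=\Theta^+c$, we obtain
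\begin{equation}
n_z=h\;n_z^-\;c\qquad\text{near each }z\in Z,
\label{crit}
\end{equation}
with $n_z^-$ meromorphic and $U_z^-$-valued. We call $X$ \emph{admissible} if (\ref{crit}) holds for some $K$-valued rational function $c$, regular outside $Z$, with $c(0)=1$.

Conversely, let $X$ be admissible. The functions $e^{xA}n_z^-e^{-xA}$ tend exponentially to $1$ on $\partial D_z$ as $\re x\to+\infty$ along any horizontal line. The corresponding problem (\ref{rh}) therefore has a solution $\Theta^+$ which tends to $1$. The product $\Theta^+c$ solves the problem for $n_z$, so it equals $\Theta$. Hence $b_X\to c(\infty)\in K$ exponentially. By (\ref{Jtheta}), $J\to[E_-,\partial_\lambda c(0)]=0$ exponentially, and by (\ref{ode}) so do $b'$ and $\partial_tb$. The poles of $b_X$ are discrete, so they meet only countably many horizontal lines. To summarise:

\medskip\noindent
\emph{If $b_X$ is a soliton, then $X$ is admissible. If $X$ is admissible, then $b_X$ is a smooth localised solution on every horizontal line of the $x$-plane that avoids its poles. Along such a line $\Theta$ goes from $1$ to $c$, and $b_\infty=c(\infty)\in K$.}

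\section{The soliton masses}
\label{s:mass}

Let $X\neq0$ be admissible. The expansion of (\ref{th1}) and (\ref{th2}) at $\lambda=0$ gives
\begin{equation}
\partial_+\theta=bE_+b^{-1}-E_+,\qquad
\Theta E_-\Theta^{-1}=E_--\lambda J+\lambda^2\partial_-\theta+O(\lambda^3).
\end{equation}
The first equation says that $\partial_+\Tr(E_-\theta)=V$. The trace of the square of the second is independent of $\lambda$, so $\partial_-\Tr(E_-\theta)=-\frac12\Tr j_-^2$.

At infinity we write $b^{-1}\Theta=1+\lambda^{-1}\tilde\theta+O(\lambda^{-2})$, and find
\begin{equation}
\partial_-\tilde\theta=E_--b^{-1}E_-b,\qquad
b^{-1}\Theta E_+\Theta^{-1}b=E_+-\lambda^{-1}j_+-\lambda^{-2}\partial_+\tilde\theta+O(\lambda^{-3}).
\end{equation}
In the same way, $\partial_-\Tr(E_+\tilde\theta)=-V$ and $\partial_+\Tr(E_+\tilde\theta)=\frac12\Tr j_+^2$.

The two integrands of (\ref{energy}) are thus the $x$-derivatives of $\Tr(E_-\theta)$ and $-\Tr(E_+\tilde\theta)$. These meromorphic functions of $x$ have no poles where their derivatives have none. Defining $\ell_H(\lambda)=\Tr(Hc^{-1}\partial_\lambda c)$ for $H\in\fz$, we get
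\begin{equation}
\cE+P=\kappa\,\ell_{E_-}(0),\qquad \cE-P=\kappa\lim_{\lambda\to\infty}\lambda^2\,\ell_{E_+}(\lambda).
\label{surface}
\end{equation}

The rational function $\ell_H$ is $O(\lambda^{-2})$ at infinity, so it is determined by its principal parts. Near $z$ we use the Iwasawa decomposition in $K$ (appendix~\ref{a:rh}). It gives $c=h\,\xi^{\mu_z}u_0$, where $h$ is $K$-valued, $\mu_z$ lies in the coroot lattice of $\fg$, and $u_0$ takes values in a maximal unipotent subgroup of $K$. Since $K$ centralises $H$, the three factors contribute additively to $\ell_H$. The first contribution is holomorphic and the last is zero. Thus
\begin{equation}
\ell_H=\frac{\Tr(H\mu_z)}{\lambda-z}+O(1).
\label{res}
\end{equation}

It remains to find the possible $\mu_z$. From (\ref{crit}),
\begin{equation}
n_z=h\,\xi^{\mu_z}\,u ,
\label{iwa}
\end{equation}
where $u$ takes values in the unipotent group generated by $U_z^-$ and that subgroup of $K$. For an integral weight $\nu$, let $v_\nu$ be a vector of weight $\nu$ in the irreducible representation of $G$ in which $\nu$ is extremal. It is annihilated by $\fg^\beta$ exactly when $\nu(\beta^\vee)\geq0$. The component of weight $\nu$ of $uv_\nu$ is $v_\nu$. So, if $\ord$ denotes the order of the pole at $z$,
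\begin{equation}
-\nu(\mu_z)\leq\ord(n_zv_\nu),\qquad\text{with equality if }uv_\nu=v_\nu .
\label{lower}
\end{equation}

To bound the right hand side, consider the root system
\begin{equation}
\Delta_z=\{\alpha\in\Delta:\alpha(\Gamma(z))=0\}=R_z\sqcup\Delta_z^0\sqcup(-R_z),
\end{equation}
where $\re\alpha(A(z))=0$ on $\Delta_z^0$. Let $W_z$ be its Weyl group. Take any positive system of $\Delta_z$ that contains $R_z$, and let $\rho^\vee$ be half the sum of its coroots. Every $\beta\in R_z$ has $\beta(\rho^\vee)\geq1$. So a term of weight $\nu'$ in (\ref{series}) has a pole of order at most $(\nu'-\nu)(\rho^\vee)$. The vector $v_\nu$ is a highest weight vector for some positive system of $\Delta_z$, and hence the weights $\nu'$ which occur lie in $\conv(W_z\nu)$. Therefore
\begin{equation}
\ord(n_zv_\nu)\leq\max_{w\in W_z}\nu(w\rho^\vee)-\nu(\rho^\vee).
\label{upper}
\end{equation}
Together, (\ref{lower}) and (\ref{upper}) give $\nu(\rho^\vee-\mu_z)\leq\max_w\nu(w\rho^\vee)$. This holds for all integral $\nu$, and so for all real $\nu$ by homogeneity and continuity. In other words,
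\begin{equation}
\rho^\vee-\mu_z\in\conv(W_z\,\rho^\vee).
\label{hull}
\end{equation}
We show in appendix~\ref{a:roots} that this forces
\begin{equation}
\mu_z=\sum_{\alpha\in S_z}\alpha^\vee\qquad\text{for some subset }S_z\subset R_z .
\label{distinct}
\end{equation}

The set $S_z$ is not empty if $X_z\neq0$. To see this, take $\nu=-\sum_{\beta\in R_z}\beta$. This weight vanishes on the coroots of $\Delta_z^0$, which include those of $K$, and is negative on those of $R_z$. So $u$ fixes $v_\nu$, and (\ref{lower}) is an equality. Let $\beta\in R_z$ have minimal height among the roots with $X^\beta\neq0$. The component of weight $\nu+\beta$ of $n_zv_\nu$ is $-X^\beta v_\nu/\beta(\Gamma)$, which has a pole. Hence $\mu_z\neq0$.

Since $c$ is a limit of $\Theta$, we have $c(\epsilon\lambda)=\sigma(c(\lambda))$. The residue of $\ell_H$ at $\epsilon z$ is therefore $\Tr(H\,\sigma\mu_z)$. We choose $S_z$ at one point of each orbit in $Z$, put $S_{\epsilon^jz}=\sigma^jS_z$, and let $S$ be the union of these sets. Then (\ref{res}) gives
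\begin{equation}
\ell_H(\lambda)=\sum_{\alpha\in S}\frac{2\alpha(H)}{\alpha^2}\,\frac1{\lambda-z_\alpha}.
\end{equation}
The absence of a $1/\lambda$ term at infinity is the \emph{neutrality condition}
\begin{equation}
\sum_{\alpha\in S}\Tr(H\alpha^\vee)=0\qquad\text{for all }H\in\fz .
\label{neutral}
\end{equation}
From (\ref{surface}) and (\ref{poles}) we now get $\cE\pm P=\kappa\sum_{\alpha\in S}(k_\alpha\mp i\omega_\alpha)/\alpha^2$. The terms in $\omega_\alpha$ cancel, by (\ref{neutral}) with $H=\Omega$. Combining this with sections~\ref{s:complete} and~\ref{s:trans}, we have proved the main result:

\medskip\noindent
\emph{For every soliton there is a non-empty $\sigma$-invariant subset $S\subset R$, satisfying (\ref{neutral}), such that}
\begin{equation}
P=0,\qquad M=\cE=\kappa\sum_{\alpha\in S}\frac{k_\alpha}{\alpha^2}.
\label{mass}
\end{equation}

In particular, for a given $\Omega$ there are at most $2^{|R|/N}-1$ soliton masses. Suppose that the $m_\alpha^2$ are real. Then all these masses are real and positive, even though the field and its energy density may be complex, and
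\begin{equation}
\kappa N\min_{\alpha\in R}\frac{k_\alpha}{\alpha^2}\ \leq\ M\ \leq\ \kappa\sum_{\alpha\in R}\frac{k_\alpha}{\alpha^2}.
\label{bounds}
\end{equation}
In all cases $\re M>0$, so the solution given by an admissible $X\neq0$ is never the vacuum.

\section{The soliton spectrum}
\label{s:spectrum}

We now construct solitons from sets of roots. Let $S\subset R$ be non-empty and $\sigma$-invariant, and put $S_z=S\cap R_z$. We assume that
\begin{equation}
\sum_{\alpha\in S}\alpha^\vee=0,\qquad S_z\cup(-S_z)\ \text{ is closed for every }z\in Z .
\label{good}
\end{equation}
A set of roots is closed if it contains every root that is a sum of two of its elements. The second condition is automatic when the roots of $S$ have distinct poles.

The closed set is the root system of a connected reductive subgroup $G_S$ whose Lie algebra contains $\fh$, and $S_z$ is a positive system for it. Let $\rho$ be half the sum of the coroots of $S_z$. Let $B_-$ be the negative Borel subgroup of $G_S$, and $w_0$ a representative of the longest element of its Weyl group. We choose $X\in\cX$ supported on $S$, with $X^\alpha\neq0$ for all the simple roots of each $S_z$. Then $n_z\in G_S$, because (\ref{nz}) can be solved inside $G_S$.

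By (\ref{series}), the function $f=\xi^{\rho}n_z\xi^{-\rho}$ is regular at $z$. Conjugate (\ref{nz}) by $\xi^\rho$ and subtract $\Gamma(z)$, which commutes with $G_S$. Dividing by $\xi$ and letting $\xi\to0$, we get
\begin{equation}
f(z)\,H_z\,f(z)^{-1}=H_z+e,\qquad H_z=A(z)/z,
\end{equation}
where $e$ is the part of $X_z$ along the simple roots.

Let $f(z)=a\,w\,a'$ be the Bruhat decomposition, with $a,a'\in B_-$. Then $a^{-1}(H_z+e)a$ lies in the Lie algebra of $wB_-w^{-1}$. It also has a non-zero component along every simple root, so $w$ is the longest element. The cell $B_-w_0B_-$ is open. Hence $f=a\,w_0\,a'$ near $z$, where $a$ and $a'$ are regular with values in $B_-$ and $a'$ is unipotent. This gives
\begin{equation}
n_z=\big(\xi^{-\rho}a\,\xi^{\rho}\,w_0\big)\;\xi^{2\rho}\;\big(\xi^{-\rho}a'\xi^{\rho}\big).
\label{tworho}
\end{equation}
The first factor is regular, the last takes values in $U_z^-$, and $2\rho=\sum_{\alpha\in S_z}\alpha^\vee$. So (\ref{crit}) holds with
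\begin{equation}
c(\lambda)=\prod_{\alpha\in S}(1-\lambda/z_\alpha)^{\alpha^\vee},
\end{equation}
which is regular at infinity by the first condition in (\ref{good}). After an imaginary shift of $x$, if one is needed to avoid poles, we obtain:

\medskip\noindent
\emph{Every non-empty $\sigma$-invariant $S\subset R$ satisfying (\ref{good}) is realised by a soliton with mass (\ref{mass}) and with $b_\infty=\prod_{\alpha\in S}z_\alpha^{-\alpha^\vee}$.}

\subsection{Particle--soliton duality}
\label{s:duality}

Start with $\Omega=0$ and a root with $m_\alpha>0$. We call $\alpha$, and its particle, \emph{neutral} if $\sum_{j=0}^{N-1}\sigma^j\alpha=0$, and \emph{charged} otherwise. Let $X\neq0$ be supported on the orbit of $\alpha$. The $N$ roots of this orbit have distinct poles. So if $\alpha$ is neutral, the orbit satisfies (\ref{good}) and $X$ is admissible.

If $\alpha$ is charged, there is a $\sigma$-invariant $H\in\fh$ with $\alpha(H)=1$. At the pole of $\alpha$ we have $n_z=\exp(-X^\alpha/\alpha(\Gamma))$. Up to a regular left factor, $g_z$ is obtained from $n_z$ by replacing $X$ with $qX$, where $q=e^{m_\alpha x}$. Hence $b_X(x)=b_{qX}(0)$. The construction commutes with conjugation by $e^{sH}$, so the coefficient of $q^p$ in this matrix has eigenvalue $p$ under $\ad H$. It follows that $b_X$ is a polynomial in $q$. By (\ref{first}) it is not constant, so it diverges at $+\infty$ and is not a soliton.

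A charged root can be neutralised by its opposite. Take $\Omega$ to be an imaginary multiple of $\sum_j\sigma^j\alpha^\vee$, with $\omega_\alpha=\omega$ and $|\omega|<m_\alpha$. Let $S$ be the union of the orbits of $\alpha$ and $-\alpha$. By (\ref{poles}), $z_{-\alpha}/z_\alpha=-(k_\alpha-i\omega)/(k_\alpha+i\omega)$. This is an $N$th root of unity for only finitely many $\omega$, and for all other values the $2N$ poles are distinct. We conclude:

\medskip\noindent
\emph{In every model, a neutral particle of mass $m_\alpha>0$ has a static soliton partner. A charged particle and its antiparticle have a stationary soliton partner for all but finitely many $\omega\in(-m_\alpha,m_\alpha)$. The respective masses are}
\begin{equation}
M_\alpha=\frac{\kappa N}{\alpha^2}\,m_\alpha,\qquad\qquad
M_{\pm\alpha}(\omega)=\frac{2\kappa N}{\alpha^2}\sqrt{m_\alpha^2-\omega^2}.
\label{duality}
\end{equation}

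The first ratio $M_\alpha/m_\alpha$ depends on the species only through $1/\alpha^2$, which is the exchange of roots and coroots. In the notation of \cite{fms}, with $l=1$, it corresponds to $N'_{\max}=N_{\bf s}\,\psi^2/\alpha^2$.

\subsection{Models with a mass gap}
\label{s:gap}

Suppose now that $R=\Delta$. For real masses this means that $|\omega_\alpha|<m_\alpha$ for every root. Then $K$ is the maximal torus, $\Delta_z^0$ is empty, and $R_z$ is a positive system of $\Delta_z$.

For \emph{every} $X$, the Iwasawa decomposition in the semisimple subgroup with roots $\Delta_z$ gives (\ref{iwa}) with $u\in U_z^-$. Let $\beta_i$ be the simple roots of $R_z$, and choose integral weights $\nu_i$ with $\nu_i(\beta_j^\vee)=-\delta_{ij}$. The equality case of (\ref{lower}) gives
\begin{equation}
\mu_z(X)=\sum_i\ord(n_zv_{\nu_i})\;\beta_i^\vee ,
\label{muX}
\end{equation}
which can be read off from (\ref{series}). The only candidate for the transmission matrix is $\prod_z(1-\lambda/z)^{\mu_z}$, and it is regular at infinity exactly when the $\mu_z$ add up to zero. Therefore:

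\medskip\noindent
\emph{If $R=\Delta$, the solitons are exactly the translates of those $b_X$, $X\neq0$, which have no real poles and satisfy $\sum_z\mu_z(X)=0$. They have}
\begin{equation}
M=\frac\kappa2\sum_{z\in Z}\Tr\big(\mu_z(X)A(z)\big),\qquad b_\infty=\prod_{z\in Z}z^{-\mu_z(X)} .
\end{equation}

The set $S=\Delta$ satisfies (\ref{good}). So the upper bound in (\ref{bounds}) is sharp, and by (\ref{tworho}) it is the mass for generic $X$.

Suppose in addition that no two roots with the same pole add up to a root. Then all the roots of $R_z$ are simple, and the second condition in (\ref{good}) holds for every $S$. By (\ref{tworho}), $\mu_z(X)$ is the sum of the coroots of $R_z$ with $X^\alpha\neq0$. In this case \emph{the spectrum is given by (\ref{mass}), with $S$ running over all the non-empty $\sigma$-invariant sets of roots whose coroots add up to zero.}

\subsection{Compact real forms}
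\label{s:compact}

We keep $R=\Delta$. Let $\tau$ be the conjugation of a compact real form, commuting with $\sigma$, such that $\tau E_\pm=-E_\pm$ and $\tau\Omega=\Omega$. This is the setting of the homogeneous ($N=1$) and symmetric space ($N=2$) sine-Gordon equations \cite{fghm}, whose fields are unitary, $\tau b=b$.

We have $\tau\Gamma(\lambda)=\Gamma(-\bar\lambda)$, $\tau A(\lambda)=A(-\bar\lambda)$ and $R_{-\bar z}=-R_z$. By uniqueness, $\tau$ maps the function $n_z(\lambda)$ of $X$ to the function $n_{-\bar z}(-\bar\lambda)$ of $\tau X$. So $\tau b_X=b_{\tau X}$ for real $x$. By section~\ref{s:complete}, a unitary soliton is then a translate of some $b_X$ with $\tau X=X$.

Conversely, let $\tau X=X$. Then $b_X$ is bounded on the real axis, so it has no real poles. Since $\tau(\xi^\mu)=\bar\xi^{\,-\mu}$, applying $\tau$ to (\ref{iwa}) gives $\mu_{-\bar z}=-\mu_z$, and the $\mu_z$ add up to zero. Thus:

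\medskip\noindent
\emph{The unitary solitons are exactly the translates of the $b_X$ with $X=\tau X\neq0$. No further condition is needed.}

\section{Examples}
\label{s:examples}

\subsection{Gradations without charged roots}

If $\sigma$ has no fixed vector in $\fh$, then $\Omega=0$ and every root is neutral. For the principal gradation of an untwisted algebra, $N$ is the Coxeter number, and (\ref{duality}) is the known formula of the abelian models \cite{otu,acfgz}.

More generally, let $E_+\in\fh$ be any regular eigenvector of such a $\sigma$ with eigenvalue $\epsilon$. Put $E_-=-\bar E_+$, where the bar is the conjugation of $\fh$ that fixes the coroots. There are then $|\Delta|/N$ particles, with masses $2|\alpha(E_+)|$; spectra of this type are computed in \cite{luu}. By section~\ref{s:duality}, each of these particles has a static partner of mass $2\kappa N|\alpha(E_+)|/\alpha^2$.

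The twisted algebra $A_2^{(2)}$ provides a direct check of the normalisation. Here $\fg=\mathfrak{sl}_3$, $\alpha^2=2$, $N=6$, and the six roots form one orbit. So (\ref{mass}) allows only $M=3\kappa m$. For $b=\operatorname{diag}(e^\varphi,1,e^{-\varphi})$, the static equation and its localised solution are
\begin{equation}
\varphi''=\frac{m^2}{3}\big(e^\varphi-e^{-2\varphi}\big),\qquad
e^\varphi=1-\frac32\operatorname{sech}^2\frac{m(x-x_0)}2 ,
\end{equation}
with generic complex $x_0$. The integral of $e^\varphi-1$ is $-6/m$, and by the equation so is that of $e^{-2\varphi}-1$. Using $\frac12\varphi'^2=\frac{m^2}3(e^\varphi+\frac12e^{-2\varphi}-\frac32)$, we find $M=-\frac\kappa2\int\varphi'^2dx=3\kappa m$, as predicted.

\subsection{Homogeneous gradation}

For $N=1$ every root is charged. The solutions built on a single root are $b=\exp(-e^{m_\alpha x}X^\alpha/m_\alpha)$. These are the non-compact solutions of zero mass found in \cite{fms}. They violate neutrality, and so they never reach a second vacuum. The set $S=\{\alpha,-\alpha\}$ gives $M=2\kappa k_\alpha/\alpha^2$. For $\Omega=0$ this is the mass of the compact solitons of \cite{fms}, and rotating solitons of this type were constructed in \cite{fm}.

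Let us list all the static masses for $\fg=\mathfrak{sl}_3$, with $\alpha^2=2$. We denote the positive roots by $\alpha_1$, $\alpha_2$ and $\alpha_3=\alpha_1+\alpha_2$, and assume that $\alpha_i(E_+)>0>\alpha_i(E_-)$. The poles are $z_{\pm\alpha_i}=\pm\sqrt{-\alpha_i(E_-)/\alpha_i(E_+)}$.

If $E_+$ and $E_-$ are not proportional, the six poles are distinct, and there are exactly nine families of solitons. Seven come from the unions of pairs $\{\pm\alpha_i\}$. They contain unitary solutions, and their masses are the sums of the corresponding $\kappa m_i$. The other two come from $S=\pm\{\alpha_1,\alpha_2,-\alpha_3\}$. They contain no unitary solution, and have
\begin{equation}
M=\frac\kappa2\,(m_1+m_2+m_3).
\end{equation}

If $E_-=-E_+$, all the positive roots have the pole $z=1$, and $m_3=m_1+m_2$. We apply (\ref{series}) and (\ref{muX}) to the lowest weight vectors of the two triplets. If $X^{\alpha_1}$ and $X^{\alpha_2}$ are both non-zero, both vectors acquire double poles, and $\mu_1=2\alpha_3^\vee$. Otherwise the poles are at most simple. Then $\mu_1=\alpha_3^\vee$ if $X^{\alpha_3}\neq0$, and $\mu_1$ is $\alpha_1^\vee$, $\alpha_2^\vee$ or $0$ in the remaining cases. By section~\ref{s:compact}, the masses of the static $SU(3)$ solitons are exactly
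\begin{equation}
\kappa m_1,\qquad \kappa m_2,\qquad \kappa(m_1+m_2),\qquad 2\kappa(m_1+m_2),
\end{equation}
and the last value is the generic one. The neutral set $\{\pm\alpha_1,\pm\alpha_3\}$ is not realised. This shows that the closure condition in (\ref{good}) cannot simply be dropped.

\section{Conclusions and discussion}
\label{s:concl}

We have shown that every stationary soliton of a non-abelian affine Toda theory with a semisimple vacuum is a rational dressing of that vacuum, and that its mass is given by (\ref{main}). Each particle species contributes either nothing or the amount $\kappa Nk_\alpha/\alpha^2$, and the contributing species must be neutral as a whole. The duality between particles and solitons therefore holds for every gradation, provided that charged particles are paired with their antiparticles.

Three questions are left open. First, when roots share a pole we have no closed list of the sets $S$ that occur. With a mass gap they are determined by the finite computation (\ref{muX}). Without a gap they are characterised only by the factorisation (\ref{crit}).

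Second, our assumptions exclude non-semisimple $E_\pm$, solutions with power-law tails, and breathers whose time dependence is not of the form (\ref{stat}). We make no claim about these.

Finally, we have not studied stability or quantisation. For the compact models below threshold, section~\ref{s:compact} supplies the full set of stationary solitons from which a semi-classical analysis would start.

\appendix

\section{Appendix: Two factorisations}
\label{a:rh}

Let $g_z$ be $G$-valued and holomorphic on a neighbourhood of the closed disc $D_z$, except for a pole at $z$. The problem (\ref{rh}) is the Riemann--Hilbert problem $\Theta=h\,g_z$ on the circles $\partial D_z$, with $\Theta$ holomorphic outside them, $h$ holomorphic inside, and $\Theta(0)=1$. A matrix solution has determinant one and is unique, by Liouville's theorem. It extends meromorphically into the discs, so it is rational.

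We use two standard facts about such problems \cite{cg,zhou}.
\begin{enumerate}
\item If $\eta=\max_z\max_{\partial D_z}|g_z-1|$ is small, a solution is given by a convergent Neumann series. It is holomorphic in any parameters on which the $g_z$ depend holomorphically, and $\Theta-1=O(\eta)$ on compact subsets of the sphere outside the closed discs.
\item If the $g_z$ are entire in a parameter $x$, and the first case applies for one value of $x$, then a solution exists outside a discrete set and is meromorphic in $x$. This is the analytic Fredholm theorem for the associated singular integral equation.
\end{enumerate}
The solution takes values in $G$. Indeed, the cosets $\Theta G$ and $hG$ patch together into a holomorphic map from the sphere to $GL_n/G$. This variety is affine because $G$ is reductive. So the map is constant, and its value at $0$ is the trivial coset.

Next, let $K'\subset G$ be connected and reductive, with a Borel subgroup $B$ and a maximal torus in $B$. The Iwasawa decomposition states that a meromorphic germ at $z$ with values in $K'$ can be written as $h\,\xi^\mu u$. Here $h$ is regular with values in $K'$, $\mu$ is a cocharacter of the torus, and $u$ is meromorphic with values in the unipotent radical of $B$. To obtain it, note that the image of the germ in the projective variety $K'/B$ extends holomorphically to $z$, and lift that extension to $K'$. The remaining factor lies in $B$, and its torus part is $\xi^\mu$ times a regular function. Since $G$ is simply connected, $\mu$ belongs to the coroot lattice of $\fg$.

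\section{Appendix: Sums of distinct coroots}
\label{a:roots}

Let $\mu$ lie in the coroot lattice of $\fg$, and suppose that it satisfies (\ref{hull}) for every positive system of $\Delta_z$ containing $R_z$. We prove (\ref{distinct}).

We use the usual description of the weights of a finite-dimensional irreducible module with highest weight $\Lambda$ \cite{hum}. They are the points of $\conv(W\Lambda)$ that are congruent to $\Lambda$ modulo the root lattice. An antidominant weight occurs exactly when it exceeds the lowest weight by a sum of positive roots.

Choose a positive system $\Phi$ of $\Delta_z^0$ such that $\beta(\mu)\leq0$ for all $\beta\in\Phi$, and apply (\ref{hull}) to $R_z\cup\Phi$. In particular, $\mu$ lies in the real span of the coroots of $\Delta_z$. Every root in the span of $\Delta_z$ belongs to $\Delta_z$, so a basis of simple roots of $\Delta_z$ extends to one of $\Delta$. Therefore $\mu$ lies in the coroot lattice of $\Delta_z$.

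Let $\fg_z^\vee$ be the semisimple Lie algebra whose roots are the coroots of $\Delta_z$. By what we have just shown, $\rho^\vee-\mu$ is a weight of its irreducible module with highest weight $\rho^\vee$. By Weyl's formula, the character of that module is \cite{kos61}
\begin{equation}
e^{\rho^\vee}\prod_{\beta\in R_z\cup\Phi}\big(1+e^{-\beta^\vee}\big).
\end{equation}
Hence $\mu=\mu'+\mu''$, where $\mu'$ is a sum of distinct coroots of $R_z$ and $\mu''$ is a sum of distinct coroots of $\Phi$.

It remains to remove $\mu''$. The coroots of $\Delta_z^0$ define a Levi subalgebra $\mathfrak l$ of $\fg_z^\vee$, and those of $R_z$ define the corresponding nilradical $\mathfrak n$. The weights of the $\mathfrak l$-module $\bigwedge\mathfrak n$ are exactly the sums of distinct coroots of $R_z$. So $\mu'$ occurs in one of its irreducible constituents. The weight $\mu=\mu'+\mu''$ is antidominant for $\mathfrak l$, and it exceeds the lowest weight of that constituent by a sum of positive roots of $\mathfrak l$. It is therefore a weight of the same constituent, which proves (\ref{distinct}).

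\end{document}
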